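\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ELECTROWEAK PHASE TRANSITION IN HYPERMAGNETIC FIELDS OF ARBITRARY STRENGTH WITH THE FULL FERMION DETERMINANT}

\bigskip
ABSTRACT
\end{center}

The electroweak phase transition in a constant hypermagnetic field is studied with the one-loop determinant of all Standard Model fermions kept exactly in inhomogeneous gauge and Higgs backgrounds. The bosons are treated as classical fields with a thermal mass. They are uniform along the external field and periodic across it, with a cell of any size. We derive a lower bound on the fermion free energy which holds for backgrounds of any amplitude and is sharp at the transition. It gives the critical line in closed form and shows that the restored phase is the global minimum right up to this line. The transition is therefore of second order, and the field does not produce the jump of the condensate needed for baryogenesis. With the Standard Model couplings for $m_H=125$ GeV imposed at a cutoff of 1 TeV, this holds for every field strength and all temperatures above 10 MeV. The critical temperature is positive in every field: the lowest Landau level of the top quark removes the second critical field $m_H^2/e$ of the bosonic theory.

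\subsection*{1. INTRODUCTION}

Electroweak (EW) baryogenesis requires a first order transition in which the Higgs field jumps by an amount comparable to the temperature \cite{RS}. In Refs.~\cite{GS,EEK} it was proposed that a primordial hypermagnetic field $H_Y$ could provide such a jump within the Standard Model (SM). Skalozub and Demchik \cite{SD} examined this proposal with the one-loop and daisy effective potential of a homogeneous condensate. Their numerical study covered $75\le m_H\le115$ GeV and fields $eH\le0.5\,m_W^2$. They concluded that the transition is never strong enough, that it becomes of second order in strong fields, and that the fermions are responsible for this.

Later work has followed two lines. At high temperature the fermions can be absorbed into the parameters of a three-dimensional theory, provided $H_Y\ll(\pi T)^2$. Lattice simulations of that theory \cite{KLPRS} now reach fields of about $2T^2$ at the physical Higgs mass and show a crossover \cite{AR}. The daisy potential has been reconsidered in the weak field limit \cite{SAP}, and the field is known to lower the sphaleron barrier \cite{CGPR,HR}. At zero temperature it is the bosonic sector that has been studied. There a vortex lattice appears at $eH=m_W^2$, and the symmetry is restored at $eH=m_H^2$ \cite{AO}. The onset of the lattice has been established rigorously \cite{GaS}, and both thresholds are seen as crossovers in simulations \cite{CGM}. The restored phase is the basis of the current description of magnetic black holes \cite{Mal}.

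Neither line determines what the fermions do in a strong field. For $H_Y\gtrsim(\pi T)^2$ their effective action has no derivative expansion. The homogeneous effective potential is also insufficient, because the Higgs field carries hypercharge and condenses in a Landau level. To exclude a first order transition one has to control the fermion determinant in inhomogeneous nonabelian backgrounds of large amplitude. The purpose of the present paper is to obtain this control, and to deduce from it the position and the order of the transition.

The paper is organized in the following way. Sect.~2 describes the results. The boson and fermion parts of the free energy are treated in sects.~3 and 4. The critical line is found in sect.~5, and its limits in sect.~6. The order of the transition is determined in sect.~7. Sect.~8 compares the results with earlier work, and sect.~9 discusses their limitations. The Mellin transforms used are collected in the Appendix.

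\subsection*{2. QUALITATIVE PICTURE AND MAIN RESULTS}

Let $b=g'B_Y$ be the hypermagnetic flux density. In the homogeneous broken phase it equals $eH$. In the restored phase the lowest Higgs mode has the Landau energy squared $b/2$, which classically overcomes the negative mass term at $b=m_H^2$.

The third quark doublet $Q$, the Higgs field and $t_R$ have hypercharges $1/6$, $1/2$ and $2/3$. The product of lowest Landau level wave functions of the first two lies in the lowest level of the third. The Yukawa coupling $y$ therefore pairs massless modes which move along the field in opposite directions, and the Higgs mass squared receives a negative term proportional to $y^2b\ln(b/T^2)$. This is the mechanism of magnetic catalysis \cite{GMS,FI} and of superconductivity in quantizing fields \cite{RT}.

Our first result is the exact one-loop stability coefficient $r(b,T)$ of the restored phase, Eq.~(\ref{r}). For every $b>0$ it has a single zero $T_c(b)>0$. For $b\ge\bar m^2$,
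\begin{equation}\label{Tc0}
T_c\simeq0.058\,\sqrt b\;\exp\Big[-\frac{4\pi^2}{\bar y^2}\Big(1-\frac{\bar m^2}{b}\Big)\Big],
\end{equation}
where $\bar y$ and $\bar m\simeq m_H$ are the Yukawa coupling and the Higgs mass parameter at the scale $\sqrt b$.

Our second and main result concerns the Gibbs free energy ${\cal G}$. Every configuration of the class defined in sect.~3 satisfies
\begin{equation}\label{main0}
{\cal G}-{\cal G}_{\rm restored}\ \ge\ r(b,T)\,\av{\Phi^\dagger\Phi}+\hat\lambda(T)\,\av{(\Phi^\dagger\Phi)^2}.
\end{equation}
The coefficient $\hat\lambda$, given in Eq.~(\ref{hat}), does not depend on the field strength. It is positive for the SM couplings at $T\ge10$ MeV. Since the linear term contains the exact $r$, no state with a finite condensate can overtake the restored phase before that phase becomes unstable.

\subsection*{3. BOSON FIELD CONTRIBUTION TO THE FREE ENERGY}

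As is usual for EW vortex lattices \cite{AO,GaS}, we consider smooth static fields independent of $x_3$, with gauge potentials ${\cal A}_0={\cal A}_3=0$. They are periodic in the $(x_1,x_2)$ plane up to gauge transformations. The cell is arbitrary, except that its hypercharge flux is a multiple of $12\pi$, as the quarks require. This class contains the homogeneous phases, all lattices of $W$ and $Z$ condensates, and mixed phases with domains of any size. The average over a cell is denoted by $\av{\cdot}$.

We absorb the gauge couplings into the potentials. For a multiplet of hypercharge $Y$,
\begin{equation}
\Pi_j=-i\partial_j-{\cal A}_j,\qquad [\Pi_1,\Pi_2]=if,\qquad f=YB+\tfrac12W^a\tau^a ,
\end{equation}
where $B(x)$ and $W^a(x)$ are the field strengths, and the last term is absent for singlets. We also put
\begin{equation}
D=\Pi_1+i\Pi_2,\qquad P_+=D^\dagger D=\Pi^2-f,\qquad P_-=DD^\dagger=\Pi^2+f .
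\end{equation}
With $\rho=\Phi^\dagger\Phi$ and $W^2=W^aW^a$, the boson free energy density is
\begin{equation}\label{FB}
F_B=\Big\langle\frac{B^2}{2g'^2}+\frac{W^2}{2g^2}+|\Pi_j\Phi|^2+(cT^2-\mu_0^2)\rho+\lambda\rho^2\Big\rangle .
\end{equation}
Of the boson loops only the thermal mass is retained, $c=\lambda/2+(3g^2+g'^2)/16$. Integration by parts gives the Bogomolny identity \cite{Bog,AO}
\begin{equation}\label{bog}
\av{|\Pi_j\Phi|^2}=\av{|D\Phi|^2+\tfrac12B\rho+\tfrac12W^aS^a},
\end{equation}
where $S^a=\Phi^\dagger\tau^a\Phi$ and $S^aS^a=\rho^2$.

The restored phase is $\Phi=0$, $W^a=0$, $B=b$, with a constant $b>0$. We write $\delta B=B-b$ and do not assume that $\delta B$ is small or has zero mean.

\subsection*{4. FERMION CONTRIBUTION TO THE FREE ENERGY}

\subsection*{4.1 Proper time and resolvent representations}

All quarks and leptons are included, and all Yukawa couplings except that of the top quark are set to zero. The one-particle Hamiltonian is $\Gamma k_3+{\cal H}$, where $\Gamma=\pm\sigma_3$ according to chirality. The transverse part ${\cal H}$ contains the Yukawa term and anticommutes with $\Gamma$. Hence the free energy density is
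$$
-\frac T2\sum_n\int\frac{dk_3}{2\pi}\Tr\ln(\omega_n^2+k_3^2+{\cal H}^2),\qquad \omega_n=(2n+1)\pi T .
$$
Here $\Tr$ is the trace per unit area of the infinite plane, and field independent terms are dropped. In the proper time representation \cite{Sch} this becomes $(8\pi)^{-1}\int dt\,t^{-2}\theta(t)\Tr e^{-t{\cal H}^2}$, with
\begin{equation}\label{theta}
\theta(t)=\sqrt{4\pi t}\,T\sum_ne^{-t\omega_n^2}=\sum_{j=-\infty}^\infty(-1)^je^{-j^2/4T^2t}=\prod_{k=1}^\infty\tanh\frac{k}{8T^2t}.
\end{equation}
The product shows that $\theta$ decreases strictly from 1 to 0 as $T^2t$ grows.

A statement about global minima needs a finite cutoff, because without one the top loop makes the potential unbounded below. We introduce the cutoff gauge invariantly, by shifting the argument of the weight:
\begin{equation}\label{Ff}
F_f=\frac1{8\pi}\int_0^\infty dt\,w(t)\Tr e^{-t{\cal H}^2},\qquad w(t)=\frac{\theta(t+t_0)}{(t+t_0)^2},\qquad t_0=\frac{e^{-1-\gamma}}{\Lambda^2},
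\end{equation}
where $\gamma$ is Euler's constant. The functional studied in this paper is $F=F_B+F_f$. Its value in the restored phase is denoted by $F_0(b)$, and the fermion part of that value by $F_{f0}(b)$.

The weight is the Laplace transform of a nonnegative function. Indeed, the first expression in Eq.~(\ref{theta}) gives
\begin{equation}\label{nu}
\frac{w(t)}{8\pi}=\int_0^\infty ds\,\nu(s)e^{-st},\qquad \nu(s)=\frac{T}{2\pi}\,e^{-t_0s}\sum_{\omega_n^2<s}\sqrt{s-\omega_n^2}\ \ge0 .
\end{equation}
Thus $F_f=\int ds\,\nu(s)\Tr({\cal H}^2+s)^{-1}$, and it is enough to bound resolvents. We shall need the moment
\begin{equation}\label{ell}
\ell(T)=\int_0^\infty dt\,t\,w(t)=8\pi\int_0^\infty ds\,\frac{\nu(s)}{s^2}=2\ln\frac{\Lambda e^\gamma}{\pi T}+O\Big(\frac{T^2}{\Lambda^2}\Big),
\end{equation}
which is evaluated in the Appendix and decreases with $T$. This is the usual fermion logarithm of the $\overline{\rm MS}$ scheme. Accordingly, the couplings in $F$ are identified with the running couplings at the scale $\Lambda$.

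\subsection*{4.2 Reduction to Schr\"odinger operators}

Consider one colour of $(Q,t_R)$ and put $M=y\,i\tau^2\Phi^*$. Up to an overall sign, ${\cal H}$ maps the components $(Q_\uparrow,t_\downarrow)$ to $(Q_\downarrow,t_\uparrow)$ by an operator ${\cal D}$, and back by ${\cal D}^\dagger$, where
\begin{equation}\label{DD}
{\cal D}=\begin{pmatrix}D&M\\M^\dagger&-D^\dagger\end{pmatrix},\qquad
{\cal D}^\dagger{\cal D}=\begin{pmatrix}P_++MM^\dagger&N^\dagger\\N&P_-+M^\dagger M\end{pmatrix}.
\end{equation}
The off-diagonal entry is $N=M^\dagger D-DM^\dagger$. Since $M^\dagger$ is linear in $\Phi$, the operator $N$ is multiplication by components of $yD\Phi$. It vanishes when $D\Phi=0$.

The square of the Hamiltonian is ${\cal H}^2={\cal D}^\dagger{\cal D}\oplus{\cal D}{\cal D}^\dagger$. By the McKean--Singer formula \cite{MS}, applied at each Bloch momentum, the heat traces of the two summands differ by the index of ${\cal D}$ per unit area. The index is not changed by the zeroth order term $M$, and for $D$ it equals $\av{\tr f}/2\pi$. Therefore ${\cal H}^2$ may be replaced by two copies of ${\cal D}^\dagger{\cal D}$, at the price of a term proportional to $\av B$.

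Next, for a positive definite block operator with diagonal blocks $X_1,X_2$ and off-diagonal block $N$, the first diagonal block of the inverse is
$$(X_1-N^\dagger X_2^{-1}N)^{-1}\ge X_1^{-1},$$
and similarly for the second. Omitting $N$ can thus only lower the trace of the resolvent.

For each of the other multiplets ${\cal H}^2=P_+\oplus P_-$. If $Y>0$, the index formula replaces it by two copies of $P_-$. If $Y<0$, we first reflect the plane, which changes the sign of $f$. Altogether,
\begin{equation}\label{red}
F_f\ \ge\ \kappa\av B+2\sum_i\int_0^\infty ds\,\nu(s)\Tr(K_i+s)^{-1},
\end{equation}
with equality if $D\Phi=0$. The constant $\kappa$ is independent of the fields. The operators $K_i$, and the values $q$ which $f$ takes in the restored phase, are
\begin{equation}\label{list}
\begin{array}{lll}
Q\ \mbox{(three colours)}:&K=P_++MM^\dagger,\quad&q=b/6,\\
t_R\ \mbox{(three colours)}:&K=P_-+M^\dagger M,&q=2b/3,\\
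\mbox{all other multiplets}:\quad&K=P_-,&q=|Y|b.
\end{array}
\end{equation}

\subsection*{4.3 Lower bound in an arbitrary gauge field}

Let $K=P_\pm+V$ with a matrix potential $V\ge0$, and write $f=q+\delta f$. Let $K_0$ be the operator with $\delta f=V=0$, and let $G$, $G_0$ be the resolvents $(K+s)^{-1}$, $(K_0+s)^{-1}$. With $\Delta=K-K_0$,
\begin{equation}\label{res}
G-G_0=-G_0\Delta G_0+G_0\Delta G\Delta G_0 .
\end{equation}
The last term is a nonnegative operator, so its kernel is nonnegative on the diagonal. The quantity $\tr(G-G_0)(x_0,x_0)$ is finite and gauge invariant. We may therefore estimate it in a different gauge for each point $x_0$.

Choose the radial (Fock--Schwinger) gauge centred at $x_0$, as in gauge invariant magnetic perturbation theory \cite{Nen}. At the point $x_0+x$, with $R=|x|$, the potential is purely azimuthal and equals
\begin{equation}\label{alpha}
{\cal A}_\varphi=\frac{qR}2+\alpha,\qquad \alpha=R\int_0^1du\,u\,\delta f(x_0+ux).
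\end{equation}
This is exact also for a nonabelian field, since the commutator term in $f$ vanishes when ${\cal A}_R=0$. The unperturbed kernel $G_0(x_0+x,x_0)$ is the real radial function
\begin{equation}\label{green}
G_\pm(R)=\int_0^\infty dt\,e^{-st}h_\pm(t)\,e^{-\frac14qR^2\coth qt},\qquad h_\pm(t)=\frac{q\,e^{\pm qt}}{4\pi\sinh qt}.
\end{equation}
It has a logarithmic singularity at the origin and Gaussian decay, so all the integrals below converge.

For a constant isospinor $\xi$ one has
$$|\Pi_j(G_\pm\xi)|^2=(\partial_RG_\pm)^2|\xi|^2+G_\pm^2|{\cal A}_\varphi\xi|^2 .$$
There is no cross term, because the gradient is radial. Summing over a basis of $\xi$, we obtain from Eq.~(\ref{res})
\begin{equation}\label{point}
\tr(G-G_0)(x_0,x_0)\ \ge\ -\int d^2x\,G_\pm^2\,\tr\big[qR\alpha+\alpha^2\mp\delta f+V\big].
\end{equation}
Now average over $x_0$. Eq.~(\ref{alpha}) gives $\av{\tr\alpha}=\frac12R\av{\tr\delta f}$. The Cauchy--Schwarz inequality with the measure $u\,du$ gives $\av{\tr\alpha^2}\le\frac14R^2\av{\tr\delta f^2}$. Hence
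\begin{equation}\label{lemma}
\Tr(G-G_0)\ \ge\ L_\pm\av{\tr\delta f}-A_\pm\av{\tr V}-J_\pm\av{\tr\delta f^2},
\end{equation}
where
$$
L_\pm=-\int d^2x\,G_\pm^2\Big(\frac{qR^2}2\mp1\Big),\qquad A_\pm=\int d^2x\,G_\pm^2,\qquad J_\pm=\frac14\int d^2x\,R^2G_\pm^2 .
$$

Let us evaluate these three coefficients. On radial functions $\partial_qK_0=qR^2/2\mp1$, so $L_\pm$ is exactly the $q$-derivative of the diagonal of $G_0$. The coefficient $A_\pm$ is the diagonal of $G_0^2$,
\begin{equation}\label{A}
A_\pm=\int_0^\infty dt\,t\,e^{-st}h_\pm(t).
\end{equation}
For $J_\pm$ the Gaussian integration over $x$ yields, with $t=t_1+t_2$,
\begin{equation}
J_\pm=\frac1{4\pi}\int_0^\infty\!\!\int_0^\infty dt_1dt_2\,e^{-st}\;\frac{e^{\pm qt}\sinh qt_1\sinh qt_2}{\sinh^2qt}.
\end{equation}
For the upper sign the last fraction equals $(1-e^{-2qt_1})(1-e^{-2qt_2})/(1-e^{-2qt})^2$, which is at most 1. For the lower sign we use $\sinh qt_i/\sinh qt\le t_i/t$, a consequence of convexity. Thus
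\begin{equation}\label{J}
J_+\le\frac1{4\pi s^2},\qquad J_-\le\frac1{24\pi(s+q)^2}\le\frac1{24\pi s^2}.
\end{equation}
The final bounds do not contain $q$. This is why the result holds for all field strengths.

It remains to insert Eq.~(\ref{lemma}) into Eq.~(\ref{red}). Since Eq.~(\ref{red}) is an equality in the restored phase for every $b$, the terms with $G_0$, $L_\pm$ and $\kappa$ add up to $F_{f0}(b)+F'_{f0}(b)\av{\delta B}$.

In the terms with $A_\pm$ we have $\tr MM^\dagger=M^\dagger M=y^2\rho$ and $4\pi h_\pm=q(\coth qt\pm1)$. By Eqs.~(\ref{nu}) and (\ref{A}) they give $-\chi\av\rho$, where
\begin{equation}\label{chi}
\chi=\epsilon\int_0^\infty dt\,w(t)\,a(t),\qquad\epsilon=\frac{3y^2}{16\pi^2},
\end{equation}
\begin{equation}\label{a}
a(t)=\frac{bt}6\Big(\coth\frac{bt}6+1\Big)+\frac{2bt}3\Big(\coth\frac{2bt}3-1\Big).
\end{equation}

By Eqs.~(\ref{ell}) and (\ref{J}), $2\int ds\,\nu J_\pm$ is at most $\ell/16\pi^2$ for the upper sign and one sixth of this for the lower sign. For a doublet $\tr\delta f^2=2Y^2\delta B^2+W^2/2$, so the three colours of $Q$ give $\delta B^2/6+3W^2/2$. The SM has twelve doublets, and $\sum Y^2=10$ over all Weyl fields. The remaining multiplets therefore give $59\,\delta B^2/6+9W^2/2$. We arrive at the bound
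\begin{equation}\label{lower}
F_f\ \ge\ F_{f0}(b)+F'_{f0}(b)\av{\delta B}-\chi\av\rho-\frac{\ell}{16\pi^2}\Big\langle\frac94W^2+\frac{65}{36}\delta B^2\Big\rangle ,
\end{equation}
valid for all $b>0$, $T>0$ and all configurations of sect.~3.

\subsection*{4.4 Upper bound on the lowest Landau level}

Let the gauge field be that of the restored phase, and let $D\Phi=0$. Then Eq.~(\ref{red}) is an equality. In Eq.~(\ref{res}) we have $\Delta=V\ge0$ and $G\le G_0$, so
$$\Tr(G-G_0)\le-\Tr G_0^2V+\Tr G_0^2VG_0V .$$
The last trace is at most $\Tr G_0^3V^2$. This follows by applying $u^2v+uv^2\le u^3+v^3$ to pairs of eigenvalues of $G_0$. The diagonal of $G_0^3$ is $\frac12\int dt\,t^2e^{-st}h_\pm$, and $\tr V^2=y^4\rho^2$ for both $Q$ and $t_R$. Consequently
\begin{equation}\label{upper}
F_f\ \le\ F_{f0}(b)-\chi\av\rho+\lambda_f\av{\rho^2},\qquad\lambda_f=\frac{\epsilon y^2}2\int_0^\infty dt\,t\,w(t)\,a(t).
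\end{equation}
The constant $\lambda_f$ is finite for $T>0$. The same $\chi$ appears in Eqs.~(\ref{lower}) and (\ref{upper}), so the linear term of the lower bound is exact.

\subsection*{5. RESTORED PHASE AND THE CRITICAL LINE}

Define
\begin{equation}\label{r}
r(b,T)=\frac b2-\mu_0^2+cT^2-\frac{3y^2}{16\pi^2}\int_0^\infty dt\,w(t)\Big[\frac{bt}6\coth\frac{bt}6+\frac{2bt}3\coth\frac{2bt}3-\frac{bt}2\Big].
\end{equation}
The square bracket is $a(t)$. In the uniform gauge field, Eqs.~(\ref{FB}), (\ref{bog}) and (\ref{lower}) give $F-F_0\ge r\av\rho+\lambda\av{\rho^2}$ for every $\Phi$. On the lowest Landau level Eq.~(\ref{upper}) gives
\begin{equation}\label{trial}
F-F_0\le r\av\rho+(\lambda+\lambda_f)\av{\rho^2}.
\end{equation}
Hence $r$ is the lowest eigenvalue of the inverse static Higgs propagator for the fields considered, with all fermion Landau levels included.

Since $a>0$ and $w$ decreases with temperature, $\partial r/\partial T>0$, and $r\to+\infty$ as $T\to\infty$. Eq.~(\ref{a}) shows that $a\ge bt/3$. Therefore $\chi\ge\epsilon b\ell/3$, and $r\to-\infty$ as $T\to0$. This proves our first result.

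{\it For every $b>0$ the equation $r(b,T)=0$ has exactly one root $T_c(b)$, and this root is positive. The restored phase is unstable against Higgs condensation precisely for $T<T_c(b)$.}

The instability persists at $T=0$, where $\theta=1$ and $\nu=se^{-t_0s}/8\pi$. Take $\Phi=\eta\psi$ with $D\psi=0$ and $\av{|\psi|^2}=1$. For $Q$ and $t_R$ the quotient $\eta^{-2}\Tr(G-G_0)$ is nonpositive and tends to $-y^2A_\pm$ as $\eta\to0$. The integral $\int ds\,\nu A_+$ diverges, so Fatou's lemma gives $(F-F_0)/\eta^2\to-\infty$.

No other state with $\Phi=0$ and the same flux can be the ground state instead. For $\Phi=0$ we may use $P_-$ for every multiplet. The first bound on $J_-$ in Eq.~(\ref{J}), with $q\ge b/6$, then gives at $T=0$
$$
F-F_0\ \ge\ \Big(\frac1{2g^2}-\frac{\ell_b}{16\pi^2}\Big)\av{W^2}+\Big(\frac1{2g'^2}-\frac{5\ell_b}{48\pi^2}\Big)\av{\delta B^2},
$$
where $\ell_b=\int dt\,t\,e^{-bt/6}(t+t_0)^{-2}\le\ln(1+6/bt_0)$. For the SM gauge couplings both brackets are positive if $\ell_b<150$, whereas $\ell_b<18$ for $\Lambda=1$ TeV and $b\ge1$ GeV$^2$. Thus {\it a strong field does not restore the EW symmetry at zero temperature.}

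\subsection*{6. WEAK AND STRONG FIELD EXPANSIONS}

Put $m^2=2\mu_0^2+4\epsilon/t_0$. This is the running mass parameter, equal to $m_H^2$ in the lowest order. We separate the terms $2-bt/2$ from $a(t)$ and use the integrals of the Appendix. Up to corrections which vanish with $(b+T^2)/\Lambda^2$,
\begin{equation}\label{rren}
r=\frac b2(1+\epsilon\ell)-\frac{m^2}2+\Big(c+\frac{y^2}4\Big)T^2-\epsilon\Big[I\Big(\frac b6\Big)+I\Big(\frac{2b}3\Big)\Big],
\end{equation}
\begin{equation}\label{I}
I(q)=\int_0^\infty\frac{dt}{t^2}\,\theta(t)\,(qt\coth qt-1).
\end{equation}
As a check, Eq.~(\ref{rren}) reproduces the known top quark thermal mass $y^2T^2/4$ and the Higgs wave function renormalization $1+\epsilon\ell$. For $b\ll(\pi T)^2$ its last term is $-119\,\zeta(3)\epsilon b^2/(432\pi^2T^2)$. This is the leading fermion correction to the mass term which is absent from the three-dimensional theory of Ref.~\cite{KLPRS}.

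For $b\gg T^2$ we use Eq.~(\ref{Ilarge}). The fermion thermal mass cancels, and up to terms exponentially small in $\sqrt b/T$,
\begin{equation}
r=\frac{Zb-m^2}2+cT^2-\frac{\epsilon b}3\ln\frac{C^2b}{T^2},
\end{equation}
where
$$
Z=1+\epsilon\ln\frac{\Lambda^2}b,\qquad C=\frac{2e^\gamma}{3\pi^2(6\pi)^{1/4}}\simeq0.0577 .
$$
In terms of $\bar y^2=y^2/Z$ and $\bar m^2=m^2/Z$ the critical line is
\begin{equation}\label{Tc}
T_c=C\sqrt b\,\exp\Big[-\frac{4\pi^2}{\bar y^2}\Big(1-\frac{\bar m^2}b\Big)-\frac{8\pi^2c\,T_c^2}{y^2b}\Big].
\end{equation}
For $b\ge\bar m^2$ and SM couplings the last term in the exponent is below 0.05 in magnitude, and Eq.~(\ref{Tc0}) follows. At $b=\bar m^2$, where the classical theory has $T_c=0$, we find $T_c\simeq7$ GeV. Beyond this point $T_c$ falls rapidly and reaches 10 MeV near $b=1.2\,\bar m^2$.

\subsection*{7. SYMMETRY BEHAVIOUR IN HYPERMAGNETIC AND MAGNETIC FIELDS}

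In a given external hypermagnetic field the flux can adjust, and one has to minimize the Gibbs free energy
\begin{equation}
{\cal G}=F-\frac{H_Y}{g'}\av B .
\end{equation}
We parametrize the external field by the flux density of the restored phase, $H_Y/g'=F_0'(b)$, and denote the Gibbs energy of that phase by ${\cal G}_0$. Introduce
\begin{equation}\label{hat}
\frac1{\hat g^2}=\frac1{g^2}-\frac{9\,\ell}{32\pi^2},\qquad
\frac1{\hat g'^2}=\frac1{g'^2}-\frac{65\,\ell}{288\pi^2},\qquad
\hat\lambda=\lambda-\frac{\hat g^2+\hat g'^2}8 ,
\end{equation}
and assume that
\begin{equation}\label{cond}
\hat g^2>0,\qquad\hat g'^2>0,\qquad\hat\lambda>0 .
\end{equation}
These conditions involve neither $b$ nor the mass parameter.

We add Eqs.~(\ref{FB}) and (\ref{lower}) and use Eq.~(\ref{bog}). The terms proportional to $\av{\delta B}$ cancel by the choice of $b$. Completing the squares, we obtain
\begin{align}\label{main}
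{\cal G}-{\cal G}_0\ \ge\ &r\av\rho+\hat\lambda\av{\rho^2}+\av{|D\Phi|^2}\nonumber\\
&+\frac1{2\hat g'^2}\Big\langle\Big(\delta B+\frac{\hat g'^2}2\rho\Big)^2\Big\rangle
+\frac1{2\hat g^2}\Big\langle\Big(W^a+\frac{\hat g^2}2S^a\Big)^2\Big\rangle .
\end{align}
This implies Eq.~(\ref{main0}). Applied to uniform fields with $\Phi=W^a=0$, it also shows that $F_0$ is strictly convex, so that $H_Y$ determines $b$ uniquely.

If $r\ge0$, every term in Eq.~(\ref{main}) is nonnegative. Their sum vanishes only for $\Phi=W^a=\delta B=0$.

If $r<0$, the right-hand side is at least $-r^2/4\hat\lambda$. For an upper bound, place in one component of $\Phi$ the triangular Abrikosov lattice, for which $\av{\rho^2}=\beta_A\av\rho^2$ with $\beta_A\simeq1.16$ \cite{KRA}. Minimizing Eq.~(\ref{trial}) over its amplitude gives
\begin{equation}\label{two}
-\frac{r^2}{4\hat\lambda}\ \le\ \inf{\cal G}-{\cal G}_0\ \le\ -\frac{r^2}{4\beta_A(\lambda+\lambda_f)} .
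\end{equation}
Take any configuration whose Gibbs energy does not exceed this upper bound. By Eq.~(\ref{main}) it satisfies
$$|r|\av\rho\ \ge\ \hat\lambda\av{\rho^2}+\frac{r^2}{4\beta_A(\lambda+\lambda_f)} .$$
Keeping either term on the right, we find
\begin{equation}\label{rho}
\frac{|r|}{4\beta_A(\lambda+\lambda_f)}\ \le\ \av\rho\ \le\ \av{\rho^2}^{1/2}\ \le\ \frac{|r|}{\hat\lambda}.
\end{equation}
The squares in Eq.~(\ref{main}) then show that $\av{\delta B^2}$ and $\av{W^2}$ are $O(r^2)$.

The same estimates hold when the flux is fixed, as it is in a conducting plasma. For $\av B=b$ one has ${\cal G}-{\cal G}_0=F-F_0$, and the trial state obeys this constraint. This also covers an ordinary magnetic field $H$, which in the homogeneous broken phase is the configuration $B=W^3=eH$. We have thus established the main result.

{\it Let the conditions (\ref{cond}) hold, and let either the flux or the external field be fixed at any nonzero value. For $T\ge T_c(b)$ the restored phase is the global minimum. Below $T_c$ the condensate grows from zero in proportion to $|r|$, and the gain in free energy is of order $r^2$. The transition has no latent heat and no jump of the condensate or of the flux. It is of second order.}

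Let us now verify the conditions (\ref{cond}). For the measured Higgs mass the $\overline{\rm MS}$ couplings at the top mass are $\lambda=0.126$, $y=0.937$, $g=0.648$ and $g'=0.358$ \cite{But}. SM running to $\Lambda=1$ TeV gives $\lambda\simeq0.096$, $y^2\simeq0.73$, $g^2\simeq0.41$ and $g'^2\simeq0.13$. Substitution in Eqs.~(\ref{ell}) and (\ref{hat}) gives Table~1.

\begin{center}
\begin{tabular}{ccccc}\hline
$T$ (GeV)&$\ell$&$\hat g^2$&$\hat g'^2$&$\hat\lambda$\\\hline
100&3.5&0.43&0.131&0.026\\
1&12.7&0.48&0.135&0.019\\
0.01&21.9&0.55&0.139&0.010\\\hline
\end{tabular}

\medskip
Table 1.
\end{center}

Since $\ell$ decreases with $T$, the conditions hold for all $T\ge10$ MeV, and they would do so for any $\lambda\ge0.09$. The lower limit on $T$ depends on how the couplings are matched. If the running from the top mass to $\Lambda$ is done with fermion loops alone, then $\lambda\simeq0.084$, $g^2\simeq0.436$ and $g'^2\simeq0.131$, and the conditions hold for $T\ge1$ GeV. In either case they cover the whole critical line from $b=0$ to beyond $b=\bar m^2$.

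\subsection*{8. COMPARISON WITH OTHER APPROACHES}

In Refs.~\cite{GS,EEK} two homogeneous phases are compared. Already at tree level this gives a first order transition with $\Delta\rho\propto H_Y$. Both phases belong to our class of configurations. Eq.~(\ref{main}) shows that for the physical couplings a direct transition between them is always pre-empted by the continuous formation of an inhomogeneous condensate.

The conclusion of Ref.~\cite{SD} on the order of the transition in strong fields is obtained here as an inequality, for the physical Higgs mass, without the homogeneous ansatz and without a limit on the field strength. The role of the fermions turns out to be different, however. In Ref.~\cite{SD} the light fermions are argued to dominate through a term $H^2\ln(T/m_f)$. Since $\nu(s)=0$ for $s<\pi^2T^2$, the complete fermion free energy is regular at $m_f=0$ and contains no such term. Massless fermions do not shift $T_c(b)$ at all, and they enter our estimates only through $\hat g$ and $\hat g'$. For the top quark the homogeneous ansatz replaces $a(t)$ by $\frac43bt\coth\frac23bt$, which makes the coefficient of $\ln(b/T^2)$ four times too large.

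If the fermions are removed, Eq.~(\ref{main}) is the classical Bogomolny argument, and the conditions (\ref{cond}) reduce to $m_H>m_Z$. This is the tree level boundary between type I and type II behaviour found in Ref.~\cite{KLPRS}. For a lighter Higgs boson the classical transition is of first order, so a condition of this kind cannot be avoided. The new element is the pair of fermion bounds (\ref{lower}) and (\ref{upper}). The vanishing of the off-diagonal block in Eq.~(\ref{DD}) is familiar from self-dual vortices \cite{Wei}. Earlier bounds on fermion determinants in abelian fields are reviewed in Ref.~\cite{Fry}.

The restored phase at $T=0$ in Refs.~\cite{AO,HR,CGM} is a property of the bosonic theory. In Ref.~\cite{Mal} it is noted that magnetic catalysis should give the fermions a small mass, and a careful analysis is left open. Eqs.~(\ref{r}) and (\ref{Tc}) give the scale of this instability in the Yukawa channel. To our knowledge they have not been obtained before.

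\subsection*{9. DISCUSSION}

Within the functional $F_B+F_f$, and in the temperature range of sect.~7, no constant magnetic or hypermagnetic field makes the EW symmetry break discontinuously. The ratio of the jump of the Higgs field to the critical temperature is zero, and the restored phase cannot be supercooled. The field therefore does not supply the conditions for the standard scenario of baryogenesis. This remains true for $b/T^2$ far beyond the range of the three-dimensional theory.

The inequalities are exact for this functional, but the functional is an approximation to the SM. It is the leading order when the fermion multiplets are replicated $n$ times and $n\to\infty$ with $ng^2$, $ng'^2$, $ny^2$ and $n\lambda$ fixed. Boson loops beyond the thermal mass are omitted, including the cubic terms kept in Ref.~\cite{SD}. Such fluctuations are important close to $T_c$. In weak fields they turn the transition into the crossover seen on the lattice \cite{KLPRS,AR}, and in strong fields they may melt the vortex lattice. Our results do not decide that question. Gluon exchange is omitted as well. It is attractive in the pairing channel and is expected to modify the exponentially small end of the line (\ref{Tc}).

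We have not treated configurations which vary along the field, the small Yukawa couplings, or further transitions inside the broken phase. Finally, at temperatures so low that the conditions (\ref{cond}) fail, we have located the instability of the restored phase but have not determined the order of the transition.

\subsection*{APPENDIX}

Termwise integration of the Matsubara sum in Eq.~(\ref{theta}) gives, for $p>0$,
\begin{equation}\label{mel}
\int_0^\infty dt\,t^{p-1}\theta(t)=\frac4{\sqrt\pi}\,\Gamma\Big(p+\frac12\Big)\frac{(1-2^{-2p-1})\,\zeta(2p+1)}{(\pi T)^{2p}}. \tag{A.1}
\end{equation}
Near $p=0$ this equals $1/p+\gamma-2\ln\pi T+O(p)$. The second sum in Eq.~(\ref{theta}) gives $\int_0^\infty dt\,(1-\theta)/t^2=2\pi^2T^2/3$. Hence, for $\tau T^2\ll1$ and up to exponentially small terms,
\begin{equation}\label{tails}
\int_\tau^\infty\frac{dt}t\,\theta=\gamma-\ln(\pi^2T^2\tau),\qquad\int_\tau^\infty\frac{dt}{t^2}\,\theta=\frac1\tau-\frac{2\pi^2T^2}3. \tag{A.2}
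\end{equation}
Since $\int_0^\infty dt\,w=\int_{t_0}^\infty dt\,\theta/t^2$ and $\ell=\int_{t_0}^\infty dt\,(t-t_0)\theta/t^2$, Eqs.~(\ref{ell}) and (\ref{rren}) follow on setting $\tau=t_0$.

For $q\ll(\pi T)^2$ we have $qt\coth qt-1\simeq q^2t^2/3$. Eq.~(\ref{mel}) at $p=1$ then gives $I(q)\simeq7\zeta(3)q^2/(12\pi^2T^2)$.

For the opposite limit we use
$$
\int_0^\infty dz\,z^{p-1}\Big(\coth z-\frac1z\Big)=2^{1-p}\,\Gamma(p)\zeta(p),\qquad-1<p<0 .
$$
Near $p=0$ this equals $-1/p+\gamma-\ln\pi+O(p)$, which implies
\begin{equation}\label{coth}
\int_0^X\frac{dz}z\Big(\coth z-\frac1z\Big)=\ln\frac X\pi+\gamma+\frac1X+O(e^{-2X}). \tag{A.3}
\end{equation}
Split the integral (\ref{I}) at $\tau=1/(T\sqrt q)$. With errors exponentially small in $\sqrt q/T$, one may put $\theta=1$ below $\tau$ and $\coth qt=1$ above it. The two parts are then given by Eqs.~(\ref{coth}) and (\ref{tails}). The dependence on $\tau$ cancels, and
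\begin{equation}\label{Ilarge}
I(q)\simeq q\ln\frac{q\,e^{2\gamma}}{\pi^3T^2}+\frac{2\pi^2T^2}3,\qquad q\gg T^2 . \tag{A.4}
\end{equation}

\end{document}
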